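\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\KK}{\mathcal K}
\renewcommand{\AA}{\mathcal A}
\newcommand{\FF}{\mathcal F}

\title{Recolorings, orders, and vertex Ramsey degrees of homogeneous binary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homogeneous structures in a finite binary language whose finite point stabilizers act primitively on all orbits outside the fixed set. Recoloring edges reduces such a structure to a core with the same vertex Ramsey degree. We prove that this degree is finite if the core is finitely bounded, which is a partial answer to a question of Bodirsky, Hubi\v cka and Kone\v cn\'y. We also prove that if there are several $2$-types and no edge can always be recolored, then some orbit over two points carries a partial order.
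\end{abstract}

\section{Introduction}

A countable structure is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. Classifications in binary languages have proceeded one language at a time: partial orders \cite{Schmerl}, graphs \cite{LW}, tournaments \cite{Lachlan}, directed graphs \cite{Cherlin}, and finitely many linear orders \cite{Simon,BS}. In the primitive examples, two kinds of relation recur. Some, such as the edges of a Henson graph, can be removed at will and obey infinitely varied constraints. Others, such as orders, are forced by amalgamation and obey few constraints. We separate these two kinds in an arbitrary finite binary language, under a primitivity hypothesis.

One test of such a general theory is the existence of Ramsey expansions. Bodirsky, Pinsker and Tsankov \cite{BPT} asked whether they exist for all structures homogeneous in a finite relational language. Bodirsky, Hubi\v cka and Kone\v cn\'y gave a counterexample of arity four, and asked what happens in arity two \cite[Question 1]{BHK}. The precompact form of their question is about coloring points. Indeed, an orbit of tuples in a binary homogeneous structure is again such a structure, and precompact Ramsey expansions correspond to finite Ramsey degrees \cite{Zucker}.

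The \emph{vertex Ramsey degree} $\deg(M)$ is the least $d$ such that, in every finite coloring of $M$, every finite substructure has a copy receiving at most $d$ colors. We call an infinite transitive structure $M$ \emph{hereditarily primitive} if, for every finite $A\subset M$, the pointwise stabilizer of $A$ has only infinite orbits on $M\setminus A$ and is primitive on each. Cores, recolorings and reversals are defined in \S 2.

\begin{theorem}\label{thm:main}
Let $M$ be hereditarily primitive and homogeneous in a finite binary language, and let $M_0$ be a core of $M$.
\begin{enumerate}
\item $M_0$ is hereditarily primitive, and $\deg(M)=\deg(M_0)$.
\item If $M_0$ is finitely bounded, or more generally if its orbits over finite sets have only finitely many ages, then $\deg(M)$ is finite.
\item If $M_0$ has more than one $2$-type of distinct points and admits no reversal, then some orbit of $M_0$ over two points carries a nonempty invariant strict partial order.
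\end{enumerate}
\end{theorem}

The structure $M$ itself may have infinitely many constraints. The proof of (3) also shows that many parameters are never needed to find an order.

\begin{theorem}\label{thm:two}
Let $M$ be as above. If some orbit over a finite set carries a nonempty invariant strict partial order, then so does some orbit over two points.
\end{theorem}

Some parameter is necessary here, as the dense local order shows.

Earlier general Ramsey theorems assume a way of completing partial structures, such as free amalgamation \cite{NR} or local finiteness \cite{HN}. We assume none. The use of ages of orbits goes back to El-Zahar and Sauer \cite{ES}, and is developed for free amalgamation classes in \cite{Sauer,ZuckerBig}. Our amalgamations of copies are vertex versions of the partite construction \cite{NRpartite}. Recolorings are analogous to the folds of dismantlable structures \cite{LLT}, and the argument for (3) is in the spirit of Shelah's derivation of the strict order property \cite{Shelah}.

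After introducing cores and collecting some facts about orbits, the proof has two parts. In \S 4, we show that a cycle of implications between types produces an order. In \S 5, we show that the points of a finite structure can be confined to small orbits one at a time, and deduce the bound on the degree.

These results fall short of answering the question of \cite{BHK}. Orbits of tuples are usually imprimitive, so we obtain no bound for colorings of larger substructures. We also have not removed the hypothesis on the core in (2).

\begin{problem}
Is every core of a hereditarily primitive binary homogeneous structure finitely bounded?
\end{problem}

Throughout, $M$ is countable, transitive and homogeneous in a finite binary language. We write $G=\Aut(M)$, and $\KK$ for the age of $M$. An \emph{orbit over $A$}, for finite $A$, is an orbit of the pointwise stabilizer $G_A$; that of $x$ is $O(x/A)$. We write $\bar x\equiv_A\bar y$ for tuples in the same $G_A$-orbit, and abbreviate $A\cup\{x\}$ to $Ax$. The finite set of types of pairs of distinct points is $P$, and $p^{-1}$ is the converse of $p$. We say $M$ is \emph{finitely bounded} if, for some $m$, membership in $\KK$ is decided by the substructures of size at most $m$.

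\section{The core}

In this section, $M$ is hereditarily primitive. As it has no algebraicity, $\KK$ has strong amalgamation. We regard members of $\KK$ as complete graphs with edges labeled by $P$.

\begin{definition}
For distinct $p,q\in P$, we call $p\to q$ a \emph{recoloring} if the following holds. Whenever $B\in\KK$ and $x,y\in B$ have type $p$, changing $\tp(x,y)$ to $q$, and nothing else, gives a member of $\KK$. A recoloring is a \emph{reversal} if $q=p^{-1}$, and is \emph{proper} otherwise.
\end{definition}

Thus deleting an edge is a proper recoloring of a Henson graph, and the random tournament admits a reversal. The rational order and the generic partial order admit no recoloring.

\begin{lemma}\label{lem:retract}
Let $p\to q$ be a proper recoloring, and let $\KK^-$ consist of the members of $\KK$ with no pair of type $p$. Then $\KK^-$ is a strong amalgamation class, and its limit $M^-$ is hereditarily primitive.
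\end{lemma}

\begin{proof}
To amalgamate in $\KK^-$, amalgamate strongly in $\KK$ and recolor the pairs of type $p$ one at a time. The factors are unaffected. Hence $M^-$ exists, is transitive, and has no algebraicity.

We use Higman's criterion: a transitive group is primitive exactly when all its nontrivial orbital graphs are connected as undirected graphs. Let $x,x'$ be distinct points of an infinite orbit of $M^-$ over $A$, and let $s\in P$ occur in that orbit. Embed $Axx'$ in $M$. The type $s$ occurs in the corresponding orbit of $M$, so $x$ and $x'$ are joined there by a path of $s$-edges. Recolor all pairs of type $p$ in the union of $A$ and this path. This changes neither $Axx'$, nor the types of the path's points over $A$, nor its $s$-edges. The result embeds in $M^-$ over $Axx'$, giving the required path.
\end{proof}

Each application of the lemma removes a $2$-type, so the following process terminates.

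\begin{definition}
A \emph{core} of $M$ is a structure obtained by passing repeatedly from $M$ to $M^-$ until no proper recoloring remains.
\end{definition}

By compactness, $\deg(M)\le d$ if and only if for all $B\in\KK$ and $k\geq 1$ there is $W\in\KK$ in which every $k$-coloring leaves a copy of $B$ with at most $d$ colors. We write this as $W\to(B)_{k,d}$.

\begin{proposition}\label{prop:degree}
In the setting of Lemma \ref{lem:retract}, $\deg(M)=\deg(M^-)$.
\end{proposition}

\begin{proof}
Suppose $B\in\KK^-$ and $W\to(B)_{k,d}$ with $W\in\KK$. Recoloring all pairs of type $p$ in $W$ preserves its copies of $B$. Thus $\deg(M^-)\le\deg(M)$.

For the converse, let $d=\deg(M^-)$ be finite, let $B\in\KK$ have $n$ points, and fix $k$. Put $N=2^kn$. Call a member of $\KK$ a \emph{picture} if it is partitioned into parts $V_1,\dots,V_N$, each belonging to $\KK^-$.

For every $n$-subset of $\{1,\dots,N\}$, take a copy of $B$ with one point in each of the corresponding parts. Embed these copies disjointly in a member of $\KK$, and recolor the pairs of type $p$ lying within a part. We obtain a picture $Q_0$ in which all the copies are intact.

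Given $Q_{i-1}$, choose $W\in\KK^-$ with $W\to(V_i)_{k,d}$. By strong amalgamation, attach a copy of $Q_{i-1}$ along each embedding of $V_i$ in $W$, with the copies disjoint outside $W$. The new $i$th part is $W$, and for $j\ne i$ the new $j$th part is the union of the copies of $V_j$. A pair of type $p$ within a part lies in no single copy of $Q_{i-1}$. Recoloring these pairs therefore gives a picture $Q_i$ with all the copies intact.

Now color $Q_N$ with $k$ colors. Passing successively to copies of $Q_{N-1},\dots,Q_0$, we reach a copy of $Q_0$ each of whose parts has at most $d$ colors. Some $n$ parts have the same set of colors, and their union contains a copy of $B$.
\end{proof}

\section{Orbits in hereditarily primitive structures}

We continue to assume that $M$ is hereditarily primitive. The first observation is where we use that the language is binary.

\begin{lemma}\label{lem:orbit}
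Let $X$ be an infinite orbit over $A$. Every isomorphism between finite subsets of $X$ extends to an element of $G_A$. Consequently, $X$ is homogeneous and hereditarily primitive, and its orbits over finite sets are orbits of $M$ over finite sets.
\end{lemma}

\begin{proof}
All points of $X$ have the same type over $A$. So the union of such an isomorphism with the identity on $A$ preserves all $2$-types, and extends by homogeneity. In particular, the orbits of $X$ over a finite $B\subset X$ are the orbits of $G_{A\cup B}$ on $X$, and the two stabilizers also have the same orbits on pairs from $X$.
\end{proof}

\begin{definition}
A type $t\in P$ is a \emph{twin type} if, for all finite $A$ and $x\notin A$, there is $y\equiv_Ax$ with $\tp(x,y)=t$.
\end{definition}

\begin{lemma}\label{lem:twin}
There is a twin type $t$, and $t^{-1}$ is also one. If $X$ is an infinite orbit over a finite set and $F$ is finite, then the undirected graph of $t$-edges on $X\setminus F$ is connected.
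\end{lemma}

\begin{proof}
Fix $x$. The set of types $\tp(x,y)$ with $y\in O(x/A)\setminus\{x\}$ is nonempty, and decreases as $A$ grows. Since $P$ is finite, some $t$ belongs to all these sets. By transitivity it works for every $x$. Transitivity on each orbit gives the same property for $t^{-1}$.

The graph on $X$ is connected by primitivity. An interior point of a path can be moved off $F$ while fixing the other points of the path and the parameters of $X$, since there is no algebraicity.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $A$ be finite.
\begin{enumerate}
\item If $x,y\notin A$ are distinct, then $G_{Ax}$ and $G_{Ay}$ generate $G_A$.
\item If $\bar x\equiv_A\bar y$ are tuples of distinct points, then they are joined by a finite sequence of tuples of the same type over $A$, in which consecutive tuples differ in at most one coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
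By primitivity, $G_{Ax}$ is a maximal subgroup of $G_A$. It does not contain $G_{Ay}$, as $O(x/Ay)$ is infinite. This proves (1).

For (2), we may discard the coordinates lying in $A$. Repeated use of (1) shows that $G_A$ is generated by the subgroups fixing $A$ and all but one coordinate of $\bar x$. Write $\bar y=h_1\cdots h_l\bar x$ with each $h_j$ in one of these subgroups, and take the tuples $h_1\cdots h_j\bar x$.
\end{proof}

\section{Orders}

The difficulty in extracting an order is that different implications between types may require different parameters. We show that implications which hold for a common pair of twins can be combined.

\begin{notation}
Fix a twin type $t$. For finite $C$ and $z\notin C$, let
\[
Z(z,C)=\{y : y\equiv_C z,\ \tp(z,y)=t\}.
\]
This is an infinite orbit over $Cz$.
\end{notation}

\subsection{Links}

\begin{definition}
A \emph{state} is a triple $(\alpha,\beta,\Gamma)$ with $\alpha\in P$, $\Gamma\subseteq P\setminus\{\alpha\}$ and $\beta\in\Gamma$. A \emph{link} from $(\alpha,\beta,\Gamma)$ to $(\alpha',\beta',\Gamma')$ consists of a finite set $C$ and distinct points $z,z',v,w\notin C$ such that:
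\begin{enumerate}
\item $z'\in Z(z,C)$;
\item $\tp(z,v)=\alpha$, $\tp(z',v)=\beta$, $\tp(z,w)=\alpha'$ and $\tp(z',w)=\beta'$;
\item for all $y\in Z(z,C)\setminus\{v,w\}$, if $\tp(y,v)\in\Gamma$ then $\tp(y,w)\in\Gamma'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:links}
Suppose there are arbitrarily long sequences of states, each linked to the next. Then some orbit over two points carries a nonempty invariant strict partial order.
\end{proposition}

\begin{proof}
There are finitely many states. So there are states $(\alpha_i,\beta_i,\Gamma_i)$, indexed modulo some $n\ge1$, with a link from each to the next. Let $r_i$ be the type of $(v,w)$ in the $i$th link. Fix $z,z'$ of type $t$, and put
\[
\Delta_i=\{v:\tp(z,v)=\alpha_i,\ \tp(z',v)=\beta_i\}.
\]
These are orbits over $\{z,z'\}$. A \emph{walk} is a sequence $v_0,\dots,v_N$, with $N$ a positive multiple of $n$, such that $v_j\in\Delta_j$ and $\tp(v_j,v_{j+1})=r_j$. Define $v\prec v'$ on $\Delta_0$ if there is a walk from $v$ to $v'$. This relation is invariant and transitive, and is nonempty by homogeneity. It remains to show that no walk is closed.

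Suppose $v_N=v_0$. The tuple $(z,z',v_j,v_{j+1})$ has the type of the four points in the $j$th link. Hence there is $C_j$ completing it to a copy of that link. Let $C=\bigcup_j C_j$. Then $z'\in Z:=Z(z,C)$, and no $v_j$ lies in $C$, because $z$ and $z'$ have different types over $v_j$. Put
\[
Y_j=\{y\in Z\setminus\{v_j\}:\tp(y,v_j)\in\Gamma_j\}.
\]
Up to finite sets, the links give $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_N=Y_0$. Thus $Y_0\mathbin\triangle Y_1$ is finite.

The elements $g\in G_{Cz}$ for which $gY_0\mathbin\triangle Y_0$ is finite form a subgroup. It contains $G_{Czv_0}$, which preserves $Y_0$, and $G_{Czv_1}$, which preserves $Y_1$. By Lemma \ref{lem:moves}(1), it is all of $G_{Cz}$. Moreover, $gY_0\mathbin\triangle Y_0$ is invariant under the stabilizer of $C\cup\{z,v_0,gv_0\}$. As it is a finite subset of $Z$ and there is no algebraicity,
\[
gY_0\mathbin\triangle Y_0\subseteq\{v_0,gv_0\}\qquad\text{for all }g\in G_{Cz}.
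\]

Now choose $y\in Z(z,Cv_0)$. Then $y\neq v_0$ and $\tp(y,v_0)=\alpha_0$, so $y\notin Y_0$. On the other hand, $z'\in Y_0$. Take $g\in G_{Cz}$ with $gz'=y$. Then $y\in gY_0\setminus Y_0$, and $y\ne gv_0$ since $z'\ne v_0$. This is a contradiction.
\end{proof}

\subsection{Two sources of links}

\begin{proposition}\label{prop:order}
If $|P|\ge2$ and $M$ admits no recoloring, then some orbit over two points carries a nonempty invariant strict partial order.
\end{proposition}

\begin{proof}
We first show that for all distinct $z,v$ there is a finite $L$, disjoint from $\{z,v\}$, such that
\[
y\equiv_Lz\text{ and }y\ne v\quad\Longrightarrow\quad\tp(y,v)=\tp(z,v).\tag{$*$}
\]
For each $q\ne\tp(z,v)$, some member of $\KK$ witnesses that $\tp(z,v)\to q$ is not a recoloring. Embed these witnesses in $M$ with the distinguished pair sent to $(z,v)$, and let $L$ consist of their remaining points.

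Call $(\alpha,\Gamma)$ \emph{admissible} if $\Gamma\subseteq P\setminus\{\alpha\}$ and there are distinct $z,y,v$ with $\tp(z,y)=t$, $\tp(z,v)=\alpha$ and $\tp(y,v)\in\Gamma$. An admissible pair exists: for fixed $v$, the points of $M\setminus\{v\}$ have at least two types over $v$, and are connected by $t$-edges.

Given an admissible $(\alpha,\Gamma)$, choose $z,v$ of type $\alpha$ and $L$ as in $(*)$. For $C\subseteq L$, put
\[
Y(C)=\{y\in Z(z,C)\setminus\{v\}:\tp(y,v)\in\Gamma\}.
\]
Then $Y(\emptyset)\ne\emptyset$ and $Y(L)=\emptyset$. Choose $C$ maximal with $Y(C)\ne\emptyset$, and choose $w\in L\setminus C$. Set
\[
\alpha'=\tp(z,w),\qquad\Gamma'=\{\tp(y,w):y\in Y(C)\setminus\{w\}\}.
\]
The set $Y(C)$ is infinite, so $\Gamma'\ne\emptyset$. By maximality of $C$, we have $\alpha'\notin\Gamma'$. Hence $(\alpha',\Gamma')$ is admissible. By construction, for every $\beta'\in\Gamma'$ there are $\beta\in\Gamma$ and a link from $(\alpha,\beta,\Gamma)$ to $(\alpha',\beta',\Gamma')$.

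Iterate this construction any finite number of times, and then choose the middle coordinates of the states backwards from the last. This gives the hypothesis of Proposition \ref{prop:links}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\prec$ be such an order on an orbit $X$ over $A$. Every point has a successor and a predecessor, so the relational powers of $\prec$ form a decreasing sequence of nonempty invariant relations. This sequence stabilizes at a strict partial order $\ll$ equal to its own square. By Lemma \ref{lem:orbit}, there is $Q\subseteq P$ such that distinct $x,y\in X$ satisfy $x\ll y$ exactly when $\tp(x,y)\in Q$. Put $\Gamma=P\setminus Q$.

Fix $v_0\in X$. By Lemma \ref{lem:twin}, a $t$-edge in $X\setminus\{v_0\}$ joins some $z\ll v_0$ to some $z'\not\ll v_0$. Replacing $t$ by $t^{-1}$ if necessary, assume $\tp(z,z')=t$. Choose successively $v_{i+1}\in X\setminus\{z'\}$ with $z\ll v_{i+1}\ll v_i$. This is possible by density and the absence of algebraicity.

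For $y\in X$, transitivity shows that $y\not\ll v_i$ implies $y\not\ll v_{i+1}$. In particular, $z'\not\ll v_i$ for all $i$. Therefore $A$ and $z,z',v_i,v_{i+1}$ form a link between consecutive states of the sequence $(\tp(z,v_i),\tp(z',v_i),\Gamma)$. Apply Proposition \ref{prop:links}.
\end{proof}

\section{Finiteness of the degree}

Call an orbit over a finite set \emph{full} if its age is $\KK$. We include the singleton orbits among those that are not full; they have degree $1$.

\begin{lemma}\label{lem:ages}
If $M$ is finitely bounded, its orbits over finite sets have finitely many ages.
\end{lemma}

\begin{proof}
Let $m$ bound the constraints, and let $X$ be an infinite orbit over $A$. A finite structure $B$ embeds in $X$ exactly when the structure on $A\sqcup B$, in which each point of $B$ is given the type of $X$ over $A$, belongs to $\KK$. A constraint uses at most $m$ points of $B$. So $\Age(X)$ is determined by its members of size at most $m$.
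\end{proof}

\begin{lemma}\label{lem:union}
If $X_1,\dots,X_l$ are the orbits over a finite set $A$, then $\deg(M)\le\sum_j\deg(X_j)$.
\end{lemma}

\begin{proof}
Assume each $d_j=\deg(X_j)$ is finite. Fix $k$ and a finite $Q_l\subset M$. Given $Q_j$, choose a finite $W_j\subseteq X_j$ with $W_j\to(Q_j\cap X_j)_{k,d_j}$. Extend each embedding of $Q_j\cap X_j$ in $W_j$ to an element of $G_A$, and let $Q_{j-1}$ be the union of the resulting images of $Q_j$.

In any $k$-coloring of $Q_0$, pass successively to $G_A$-translates of $Q_1,\dots,Q_l$. At the $j$th step, the part in $X_j$ is left with at most $d_j$ colors, and later steps preserve this.
\end{proof}

The next proposition is the main step. Naming one point can shrink the orbits of many others. We show that suitable parameters shrink them one at a time.

\begin{proposition}\label{prop:schedule}
Suppose there is a full orbit over every finite set. Then each $B\in\KK$ has a copy $\{x_1,\dots,x_n\}$ in $M$, with finite sets $\emptyset=A_0\subseteq\dots\subseteq A_n$, such that $O(x_i/A_{i-1})$ is full and $O(x_i/A_i)$ is not.
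\end{proposition}

\begin{proof}
Let $\bar x$ enumerate a copy of $B$, and let $U\subseteq\{1,\dots,n\}$. Say $\bar x$ is \emph{$U$-good over $A$} if for every finite $A'\supseteq A$ there is $\bar y\equiv_A\bar x$ with $O(y_u/A')$ full for all $u\in U$. This depends only on the type of $\bar x$ over $A$, and implies that $O(x_u/A)$ is full for $u\in U$. We need two further properties.

\smallskip
(a) \emph{If $\bar x$ is $U$-good over $A$ and $A'\supseteq A$ is finite, then some $\bar y\equiv_A\bar x$ is $U$-good over $A'$.}

The type of $\bar x$ over $A$ has finitely many extensions to $A'$. If none were good, take the union $A''$ of finite sets witnessing the failures. An orbit containing a full orbit is full, so $A''$ would witness that $\bar x$ is not $U$-good over $A$.

\smallskip
(b) \emph{If $\bar x$ is $U$-good over $A$, and $\bar y$ agrees with $\bar x$ outside coordinate $i$, then $\bar y$ is $(U\setminus\{i\})$-good over $A$.}

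Given $A'$, choose $g\in G_A$ such that $g\bar x$ has full orbits over $A'$ in the coordinates from $U$. Then $g\bar y$ has full orbits in the coordinates from $U\setminus\{i\}$.

\smallskip
By hypothesis, $\bar x$ is $\{1,\dots,n\}$-good over $\emptyset$. Suppose inductively that $\bar x$ is $U$-good over $A$, with $U\ne\emptyset$. Choose $u\in U$ and put $z=x_u$. Then $\bar x$ is not $U$-good over $Az$, whereas by (a) some tuple of the same type over $A$ is. Join the two by Lemma \ref{lem:moves}(2). Along this sequence there is a tuple $\bar y\equiv_A\bar x$ that is not $U$-good over $Az$, but differs in only one coordinate $i$ from a tuple that is. By (b), $\bar y$ is $(U\setminus\{i\})$-good over $Az$. In particular, $i\in U$.

Choose a finite $A'\supseteq Az$ witnessing that $\bar y$ is not $U$-good over $Az$. By (a), there is $\bar y'\equiv_{Az}\bar y$ that is $(U\setminus\{i\})$-good over $A'$. The choice of $A'$ forces $O(y'_i/A')$ not to be full. However, $O(y'_i/A)=O(x_i/A)$ is full.

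Replace $(\bar x,A,U)$ by $(\bar y',A',U\setminus\{i\})$ and continue. Each step preserves the type over all the earlier parameter sets. After $n$ steps, renumber the coordinates in the order of their removal from $U$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $M$ is hereditarily primitive and its orbits over finite sets have finitely many ages, then $\deg(M)$ is finite.
\end{proposition}

\begin{proof}
We induct on the number of these ages. Let $\AA_1,\dots,\AA_s$ be the ages of the orbits that are not full. By Lemma \ref{lem:orbit} and induction, they have finite degrees $d_1,\dots,d_s$. If some finite set has no full orbit over it, we are done by Lemma \ref{lem:union}. Otherwise Proposition \ref{prop:schedule} applies, and we show that $\deg(M)\le\sum_jd_j$.

Let $\chi$ be a $k$-coloring of $M$. In the compact space of $k$-colorings, the closure of the orbit of $\chi$ contains a minimal nonempty closed $G$-invariant set $\mathcal X$. Any finite colored structure appearing in a member of $\mathcal X$ also appears in $\chi$. We may therefore assume $\chi\in\mathcal X$.

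Every member of $\AA_j$ has a copy in $M$ with at most $d_j$ colors. By joint embedding in $\AA_j$, one set $\Sigma_j$ of at most $d_j$ colors serves for all its members. We claim:
\begin{quote}
$(\dagger)$ For every $D\in\AA_j$ there is $W\in\KK$ such that each copy of $W$ in $M$ contains a copy of $D$ colored from $\Sigma_j$.
\end{quote}
Indeed, the colorings in $\mathcal X$ having such a copy of $D$ form a nonempty open invariant set, which is all of $\mathcal X$ by minimality. By compactness, there is one finite $W\subset M$ in which each member of $\mathcal X$ has such a copy. Apply this to the translates of $\chi$.

Now fix $B\in\KK$, and take $\bar x$ and $A_0,\dots,A_n$ from Proposition \ref{prop:schedule}. Let $\AA_{j(i)}$ be the age of $O(x_i/A_i)$. We define finite sets of tuples $\FF_i\subseteq G_{A_i}\bar x$ by downward induction, starting with $\FF_n=\{\bar x\}$.

Given $\FF_i$, let $D_i$ be the set of its $i$th coordinates. Then $D_i\subseteq O(x_i/A_i)$, so $D_i\in\AA_{j(i)}$. Choose $W_i$ for $D_i$ by $(\dagger)$, and place it inside the full orbit $O(x_i/A_{i-1})$. By Lemma \ref{lem:orbit}, each embedding $e\colon D_i\to W_i$ extends to some $g_e\in G_{A_{i-1}}$. Put
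\[
\FF_{i-1}=\bigcup_e g_e\FF_i.
\]

Finally, we find $h_i\in G$ such that, in every tuple of $h_i\FF_i$ and for every $l\le i$, the $l$th coordinate has its color in $\Sigma_{j(l)}$. Let $h_0$ be the identity. Given $h_{i-1}$, apply $(\dagger)$ to $h_{i-1}W_i$ to obtain an embedding $e$ with $h_{i-1}e(D_i)$ colored from $\Sigma_{j(i)}$. Put $h_i=h_{i-1}g_e$. The $i$th coordinates have the required colors by the choice of $e$, and the earlier ones do because $h_i\FF_i\subseteq h_{i-1}\FF_{i-1}$. Thus $h_n\bar x$ is a copy of $B$ colored from $\bigcup_j\Sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows by repeated use of Lemma \ref{lem:retract} and Proposition \ref{prop:degree}. Part (2) follows from (1), by applying Lemma \ref{lem:ages} and Proposition \ref{prop:finite} to $M_0$. A core without reversals admits no recoloring at all, so (3) is Proposition \ref{prop:order}.
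\end{proof}

\begin{corollary}
If $M$ is hereditarily primitive and all its $2$-types are symmetric, then every core of $M$ is a pure set, and $\deg(M)=1$.
\end{corollary}

\begin{proof}
There are no reversals. By Lemma \ref{lem:orbit}, every invariant binary relation on an orbit of the core is symmetric, so none is a nonempty strict partial order. Parts (3) and (1) of Theorem \ref{thm:main} give the result.
\end{proof}

\end{document}
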